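\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\rk}{\operatorname{\mathbf{R}}}
\newcommand{\brk}{\operatorname{\underline{\mathbf{R}}}}

\begin{document}

\title[The Border Rank of the $5\times5$ Determinant Tensor]{The Border Rank of the $5\times 5$ Determinant Tensor is at Least Twenty-Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $5\times5$ determinant tensor has border rank at least $28$ in characteristic zero, improving the known bound $27$. We also determine the border rank of the $4\times4$ determinant tensor over every field: it is $12$, except in characteristic two, where it is $8$. The proofs apply Koszul maps to Borel-fixed limits and require no computer.
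\end{abstract}

\maketitle

\section{Introduction}

The \emph{tensor rank} $\rk(T)$ of $T\in V_1\otimes\cdots\otimes V_n$ is the least number of product tensors $v_1\otimes\cdots\otimes v_n$ with sum $T$. The \emph{border rank} $\brk(T)$ is the least $r$ for which $T$ lies in the Zariski closure of the tensors of rank at most $r$, where we work over the algebraic closure of the base field $\K$. This paper concerns the determinant tensor
\[
\dt_n=\sum_{\sigma}\operatorname{sgn}(\sigma)\,e_{\sigma(0)}\otimes\cdots\otimes e_{\sigma(n-1)}\in(\K^n)^{\otimes n},
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n-1\}$.

In characteristic zero the following is known. We have $\brk(\dt_3)=5$; see \cite{DM}. Han--Ju--Kim \cite{RKF} proved $\brk(\dt_n)\ge n^{n-1}/(n-1)!$ by a recursive form \cite{HOOS} of the Koszul flattenings of Landsberg--Ottaviani \cite{LO}. This gives $11$ for $n=4$ and $27$ for $n=5$. In \cite{HJK} they raised the first bound to $12$ over subfields of $\mathbb C$, by a computer-assisted application of border apolarity \cite{BB,CHL}. This matches a decomposition of Ju--Kim--Kim \cite{JKK}, which is valid in every characteristic other than two. For $n=5$, the best bounds we know of in the literature are $27\le\brk(\dt_5)\le\rk(\dt_5)\le42$, the upper bound being due to Ju--Choi--Kim \cite{JCK}.

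We extend the theorem of \cite{HJK} to all fields, and we pass the Koszul flattening bound in the next case.

\begin{thm}\label{ThmMain}
Let $\K$ be a field.
\begin{itemize}
\item[(i)] The border rank of $\dt_4$ is $12$ if $\operatorname{char}\K\ne2$, and it is $8$ if $\operatorname{char}\K=2$.
\item[(ii)] The border rank of $\dt_5$ is at least $28$ if $\operatorname{char}\K=0$.
\end{itemize}
\end{thm}

The reduction to Borel-fixed limits goes back to Landsberg--Micha{\l}ek \cite{LM}, who also combined it with Koszul flattenings, and to Buczy\'nska--Buczy\'nski \cite{BB}. The additional idea behind (ii) is to take the limit \emph{between} two Koszul maps. The dimension of this limit is known exactly. After removing the part forced by $\dt_5$, it breaks into five small Borel-fixed spaces of tensors of order three, and the second Koszul map can be estimated on these by hand.

Section \ref{Sect:Prelim} sets up the Koszul maps and a criterion for the border rank of $\dt_n$. Section \ref{Sect:Proof} applies the criterion to $n=4$ and $n=5$, and ends with what remains open.

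\section{Preliminaries}\label{Sect:Prelim}

We may assume that $\K$ is algebraically closed. Our notation is as follows:
\begin{itemize}
\item $V$ : a vector space with basis $e_0,\dots,e_{n-1}$ and dual basis $e_0^*,\dots,e_{n-1}^*$;
\item $\Lambda^dV\subset V^{\otimes d}$ : the span of the full antisymmetrizations of product tensors;
\item $S^dV$ : the symmetric power, viewed as a quotient of $V^{\otimes d}$;
\item $S_\lambda V$ : the Schur module of a partition $\lambda$;
\item $\B\subset\operatorname{GL}(V)$ : the stabilizer of the flag $\langle e_0\rangle\subset\langle e_0,e_1\rangle\subset\cdots$.
\end{itemize}
Weights are written as unordered words. For example, $e_1\otimes e_0\otimes e_0$ has weight $001$. A $\B$-fixed subspace $L$ is the direct sum of its weight spaces $L_w$.

\subsection{Koszul Maps}

For a subspace $Y\subset W\otimes U$, let $\kappa_p(Y)$ be the image of $Y\otimes\Lambda^pU$ under the map
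\[
W\otimes U\otimes\Lambda^pU\to W\otimes\Lambda^{p+1}U,\qquad w\otimes v\otimes\omega\mapsto w\otimes(v\wedge\omega).
\]

\begin{lem}\label{LemContract}
Let $0\ne\xi\in U^*$, $U'=\ker\xi$, $Y_\xi=(\operatorname{id}\otimes\xi)(Y)$ and $Y'=Y\cap(W\otimes U')$. Then the image of $Y\otimes\Lambda^pU'$ in $\kappa_p(Y)$ has dimension at least
\[
\binom{\dim U'}{p}\dim Y_\xi+\dim\kappa_p(Y'),
\]
where $\kappa_p(Y')$ is formed with respect to $U'$.
\end{lem}

\begin{proof}
Choose $e\in U$ with $\xi(e)=1$. The image projects onto $Y_\xi\otimes(e\wedge\Lambda^pU')$, and the kernel of this projection contains $\kappa_p(Y')$.
\end{proof}

\begin{lem}\label{LemSkew}
Regard $\Lambda^{p+1}V$ as a subspace of $\Lambda^pV\otimes V$. Then
\[
\kappa_p(\Lambda^{p+1}V)=\Lambda^pV\otimes\Lambda^{p+1}V
\]
if $\operatorname{char}\K=0$, or if $(n,p)=(4,2)$ and $\operatorname{char}\K\ne2$. If $(n,p)=(4,2)$ and $\operatorname{char}\K=2$, then the left side has dimension $20$.
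\end{lem}

\begin{proof}
The statement in characteristic zero is proved in \cite[Section 4]{RKF}. For $(n,p)=(4,2)$, the map splits by weights into twelve blocks $(\pm1)$ and four $3\times3$ blocks. Up to the signs of the basis vectors, each of the latter has rows $(1,1,0),(0,1,1),(1,0,1)$. Its rank is $2$ in characteristic two and $3$ otherwise.
\end{proof}

\subsection{Tensors of Order Three}\label{SubSect:Three}

Put $M=V^{\otimes3}/\Lambda^3V$, and let $e_{000}\in M$ be the class of $e_0^{\otimes3}$. For $k=1,2,3$, let $s_k:M\to S^2V\otimes V$ multiply the two factors other than the $k$-th. For a subspace $L\subset M$ we set
\[
R(L)=\sum_{k=1}^3\dim\kappa_2(s_kL).
\]
For letters $x\ne y$ we identify $M_{xxy}$ with $\K^3$: the coordinate $c_k$ is the coefficient of the word with $y$ in position $k$. Writing $u_k(c)=c_1+c_2+c_3-c_k$, we have
\begin{equation}\label{eqSk}
s_k(c)=u_k(c)\,e_xe_y\otimes e_x+c_k\,e_x^2\otimes e_y.
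\end{equation}

Now suppose $\operatorname{char}\K=0$. The map $u=(u_1,u_2,u_3)$ is invertible. Its eigenspaces are $\langle(1,1,1)\rangle$ and $\Sigma=\{c\mid c_1+c_2+c_3=0\}$. For $x<y$, let $X_{xy}$ be the raising operator with $e_y\mapsto e_x$. It preserves all $\B$-fixed subspaces. We use three standard facts.
\begin{itemize}
\item[(W1)] $X_{xy}^j$ is injective on $M_w$ if $y$ occurs in $w$ at least $j$ more times than $x$ does.
\item[(W2)] If $x<y<z$, a vector of $M_{xyz}$ killed by two of $X_{xy},X_{xz},X_{yz}$ is zero, since its coefficients are alternating.
\item[(W3)] As $M\cong S^3V\oplus(S_{21}V)^{\oplus2}$, a suitable product of the operators $X_{x,x+1}$ takes any nonzero weight vector to a nonzero vector of weight $000$ or $001$. The analogous statement holds for the letters $\ge1$, and for the letters $\ge2$.
\end{itemize}

\subsection{Border Rank Criterion}

The following is a variant of the fixed point arguments in \cite{LM,BB}. It holds in every characteristic.

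\begin{pro}\label{PropLimit}
Let $n\ge4$ and $\brk(\dt_n)\le r\le n^{n-2}$. Then there are $\B$-fixed subspaces
\[
E\subset V^{\otimes(n-1)},\qquad G_l\subset V^{\otimes(n-2)},\qquad P_l\subset G_l\otimes\Lambda^{n-1}V\qquad(1\le l\le n-1)
\]
with $\dim E=\dim G_l=r$ and $\dim P_l=(n-1)r$, satisfying the following:
\begin{itemize}
\item[(i)] $E$ contains $\Lambda^{n-1}V$, the vector $e_0^{\otimes(n-1)}$, and a nonzero vector of weight $0\cdots01$;
\item[(ii)] $\kappa_{n-2}(E)\subset P_l$, where $\kappa_{n-2}$ is applied to the $l$-th factor;
\item[(iii)] $\dim\kappa_{n-3}(P_l)\le(n-1)\binom{n-1}{2}r$, where $\kappa_{n-3}$ is applied to any one of the $n-2$ factors $V$.
\end{itemize}
\end{pro}

\begin{proof}
Take $r$ general product tensors $v_{j,1}\otimes\cdots\otimes v_{j,n}$ and any nonzero $T$ in their span. Let $y_j$ be obtained from the $j$-th one by deleting the last factor, and $w_{j,l}$ by deleting the $l$-th factor as well. For each $l$, the $w_{j,l}$ are linearly independent. Put
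\[
E=\langle y_1,\dots,y_r\rangle,\quad G_l=\langle w_{1,l},\dots,w_{r,l}\rangle,\quad P_l=\bigoplus_{j}w_{j,l}\otimes(v_{j,l}\wedge\Lambda^{n-2}V).
\]
Let $Z=\{[y_1],[y_2]\}$, a subscheme of length two of the Segre variety. These data have the stated dimensions and satisfy (ii), (iii), $P_l\subset G_l\otimes\Lambda^{n-1}V$, $T\in E\otimes V$ and $\langle Z\rangle\subset E$. All these conditions are closed.

Let $\Gamma$ be the closure of the set of such tuples $([T],Z,E,(G_l),(P_l))$ in the product of a projective space, a Hilbert scheme and Grassmannians. It is projective and $\operatorname{GL}(V)$-stable, and it maps onto the $r$-th secant variety of the Segre variety. Hence its fiber over $[\dt_n]$ is nonempty, projective and $\operatorname{GL}(V)$-stable. By Borel's fixed point theorem this fiber has a $\B$-fixed point.

At that point, $\dt_n\in E\otimes V$ gives $\Lambda^{n-1}V\subset E$. The scheme $Z$ is supported at $[e_0^{\otimes(n-1)}]$, the only fixed point of the Segre variety. So it is given by a $\B$-fixed line in the tangent space $(V/\langle e_0\rangle)^{\oplus(n-1)}$, which proves (i).
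\end{proof}

\section{Proof of Theorem \ref{ThmMain} and some remarks}\label{Sect:Proof}

\subsection{The $4\times4$ Determinant}

Let $n=4$, and first let $\operatorname{char}\K\ne2$. Since $\rk(\dt_4)\le12$ by \cite{JKK}, it suffices to rule out $r=11$ in Proposition \ref{PropLimit}. In that case $L=E/\Lambda^3V$ has dimension $7$ and contains $e_{000}$. For each factor, $\kappa_2(E)$ has dimension at most $33$ and contains the $24$-dimensional space $\Lambda^2V\otimes\Lambda^3V$. Hence $Y_k=s_kL$ satisfies
\begin{equation}\label{eqNine}
\dim\kappa_2(Y_k)\le9\qquad(k=1,2,3).
\end{equation}
We deduce that $\dim L\le6$, which is a contradiction.

Let $Q=\langle e_0^2,e_0e_1\rangle$, and let $\overline Y_k$ be the image of $Y_k$ in $(S^2V/\langle e_0^2\rangle)\otimes V$. Call $k$ \emph{wide} if $Y_k\not\subset Q\otimes V$. We claim that for wide $k$,
\begin{equation}\label{eqWide}
\text{either }\dim\overline Y_k=1\text{ and }\dim Y_k\le5,\quad\text{or }\dim\overline Y_k=2\text{ and }\dim Y_k=3.
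\end{equation}
This is clear if $\dim\overline Y_k=1$, so let $\dim\overline Y_k\ge2$. Contraction with $\xi\in V^*$ gives a linear space of maps $\overline Y_k\to S^2V/\langle e_0^2\rangle$ with zero common kernel. Their images span a space of dimension at least two, because $Q$ contains every $\B$-fixed subspace of $S^2V$ of dimension at most two. In a linear space of maps of rank at most one, the nonzero maps share their kernel or their image. So a general $\xi$ gives a map of rank at least two. As $e_0^2\otimes e_0\in Y_k$, we get $\dim(Y_k)_\xi\ge3$. Lemma \ref{LemContract} and \eqref{eqNine} now force $\dim(Y_k)_\xi=3$ and $Y_k'=0$, which proves \eqref{eqWide}.

Suppose that two indices $k\ne k'$ are wide, with $\dim\overline Y_k\ge\dim\overline Y_{k'}$. If $s_ky=0$ and $s_{k'}y=e_0^2\otimes v$, then $e_0^2v=0$ in $S^3V$. Thus $v=0$, and $y=0$ in $M$. So $L$ embeds in $Y_k\oplus\overline Y_{k'}$, and $\dim L\le6$ by \eqref{eqWide}.

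Otherwise, \eqref{eqWide} shows that $L'=\{y\in L\mid s_ky\in Q\otimes V\text{ for all }k\}$ has codimension at most two in $L$. The coefficient of a word in $y\in L'$ changes sign when we exchange two of its letters, unless these letters are $0,0$ or $0,1$. This excludes the weights with a repeated nonzero letter. It excludes $00x$ for $x\ge2$, where the three coefficients would be pairwise opposite. It also excludes the weights with three distinct letters, where $y$ would be alternating. Therefore $L'\subset M_{000}\oplus M_{001}$, and again $\dim L\le4+2=6$.

Now let $\operatorname{char}\K=2$. If $r=7$ were possible, then $\dim\kappa_2(E)\le21$. However, $\Lambda^3V$ contributes $20$ dimensions by Lemma \ref{LemSkew}, and $e_0^{\otimes3}$ contributes $3$ more. So $\brk(\dt_4)\ge8$. For the upper bound, the usual degeneration to a monomial (cf.\ \cite{LT}) reads, in characteristic two,
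\begin{equation}\label{eqTwo}
\sum_{I\subset\{1,\dots,n-1\}}\Big(e_0+t\sum_{i\in I}e_i\Big)^{\otimes n}=t^{n-1}\dt_n+O(t^n).
\end{equation}
This completes the proof of Theorem \ref{ThmMain}(i).

\subsection{An Estimate for $\B$-fixed Subspaces}

From now on $n=5$ and $\operatorname{char}\K=0$. Put $V'=\langle e_1,\dots,e_4\rangle$.

\begin{pro}\label{PropEstimate}
Let $L\subset M$ be a $\B$-fixed subspace containing $e_{000}$, of dimension $m$ with $2\le m\le17$. Then:
\begin{itemize}
\item[(i)] $R(L)\ge6m+18$;
\item[(ii)] $R(L)\ge6m+20$ if $m\ge4$;
\item[(iii)] $R(L)\ge6m+21$ if $L_{001}\subset\Sigma$ and $L_{002}\ne0$.
\end{itemize}
\end{pro}

\begin{proof}
Write $n_w=\dim L_w$. The \emph{depth} of a weight is its number of nonzero letters. Let $L^{(i)}$ be the part of $L$ of depth $i$, and let $m_i$ be its dimension. Let $R_i$ be the sum over $k$ of the dimensions of the images of $s_kL^{(i)}\otimes\Lambda^2V'$ in $\kappa_2(s_kL)$. For different $i$ these images have different degrees in $e_0$, and $R_0=18$. Hence
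\[
R(L)\ge6m+12+\Delta,\qquad\text{where }\Delta=\Delta_1+\Delta_2+\Delta_3\text{ and }\Delta_i=R_i-6m_i.
\]
We must show that $\Delta\ge6$, $8$, $9$ in the three parts, respectively.

For a weight $w$ of depth one or two, contracting $s_kM_w$ with $e_0^*$ lands in a line of $S^2V$. This defines a functional $\varphi_k$ on $M_w$. Let $H_w$ be the common kernel of $\varphi_1,\varphi_2,\varphi_3$, and put
\[
h_w=\dim(L_w\cap H_w),\qquad \varepsilon_w=\#\{k\mid\varphi_k|_{L_w}\ne0\}-(n_w-h_w)\ge0.
\]
By \eqref{eqSk}, $\varphi_k=u_k$ on $M_{00x}$ and $\varphi_k(c)=c_k$ on $M_{0xx}$. In both cases $H_w=0$.

\smallskip
\noindent\emph{Step 1: depth one.}
For a subspace $C\subset\K^3$, let $\alpha(C)$ be the number of $k$ with $u_k|_C\ne0$. Let $\beta(C)$ be the number of $k$ such that $u_k(c)=0\ne c_k$ for some $c\in C$. We have $\alpha(C)\ge\dim C$, and we call $C$ \emph{tight} if equality holds. A tight space is spanned by some of the vectors $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$. So $\beta\ge2$ for a tight line, and $\beta=3$ for a larger tight space. No nonzero subspace of an eigenspace of $u$ is tight.

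We have $L_{001}\supset L_{002}\supset L_{003}\supset L_{004}$ in $\K^3$, and $L_{001}\ne0$ by (W3). For a nonzero subspace $D\subset V'$, the space $D\wedge\Lambda^2V'$ has dimension $3$ if $D$ is a line and $4$ otherwise. Thus Lemma \ref{LemContract} and \eqref{eqSk} give
\begin{gather*}
\Delta_1\ge\delta+6(\varepsilon_{003}+\varepsilon_{004}),\quad\text{where}\\
\delta=6(\varepsilon_{001}+\varepsilon_{002})+3\beta(L_{001})+\beta(L_{002}).
\end{gather*}
The description of tight spaces yields:
\begin{itemize}
\item[(a)] $\delta\ge6$, and $\delta\ge9$ if $n_{001}=3$;
\item[(b)] $\delta\ge12$ if $L_{002}$ is nonzero and is not a tight line;
\item[(c)] if $L_{002}$ is a tight line, then $\delta\ge8$, and $\delta\ge11$ when $n_{001}\ge2$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: depth two.}
An element of $\bigoplus_{0<x<y}H_{0xy}$ is represented by a triple $(\omega_1,\omega_2,\omega_3)$ in $\Lambda^2V'$, modulo the triples with equal entries. Here the $k$-th summand has $e_0$ in position $k$ and $\omega_k$ in the other two positions, in cyclic order. For $\{i,j,k\}=\{1,2,3\}$, the map $s_k$ sends this element to
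\[
\pm(\omega_i-\omega_j)\in V'\otimes V'\cong e_0V'\otimes V'.
\]
Moreover, $X_{0x}$ maps $H_{0xy}$ isomorphically onto $\Sigma\subset M_{00y}$. Therefore
\begin{equation}\label{eqSumZero}
\dim(L_{00y}\cap\Sigma)\ge h_{0xy}\qquad(0<x<y).
\end{equation}

For $i=1,2$, let $Z_i$ be the graph on $\{1,2,3,4\}$ whose edges are the pairs $xy$ with $h_{0xy}\ge i$. Let $z_i$ be its number of edges, and put $h=z_1+z_2=\sum h_w$. These graphs are closed under raising. So each is an initial segment of $12,13,14,23,24,34$ or the triangle $12,13,23$.

For a graph $Z$, let $\rho(Z)$ be the dimension of $\kappa_2\langle e_x\wedge e_y\mid xy\in Z\rangle\subset V'\otimes\Lambda^3V'$. This image contains the line of weight $xxyz$ exactly when $xy\in Z$ or $xz\in Z$. In weight $1234$, the map is the unsigned incidence matrix of $Z$ in suitable bases. For our graphs this gives the following table.
\[
\begin{array}{c|rrrrrrr}
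z=|Z|&0&1&2&3&4&5&6\\ \hline
\rho&0&5&9&12&15&16&16\\
2\rho-6z&0&4&6&6&6&2&-4\\
\rho-6z&0&-1&-3&-6&-9&-14&-20
\end{array}
\]
Let $Z^{(k)}$ be the set of edges $xy$ with $s_k(L_{0xy}\cap H_{0xy})\ne0$. An edge of $Z_1$ lies in at least two of these three sets, and an edge of $Z_2$ lies in all of them. Since $\rho$ is monotone and submodular, $\sum_k\rho(Z^{(k)})\ge2\rho(Z_1)+\rho(Z_2)$. Lemma \ref{LemContract} now gives
\begin{equation}\label{eqDepthTwo}
\Delta_2\ge\tau+6\sum_{\operatorname{depth}w=2}\varepsilon_w,\qquad \tau=(2\rho(Z_1)-6z_1)+(\rho(Z_2)-6z_2).
\end{equation}
We also have
\begin{equation}\label{eqSix}
\Delta_2\ge6\quad\text{if }h=0\text{ and }L_{011}\ne0.
\end{equation}
Indeed, either $\varepsilon_{011}\ge1$, or $L_{011}$ contains a coordinate vector. In the latter case $e_0e_1\otimes e_1\in s_kL$ for two values of $k$, and each adds $3$ to the second term of Lemma \ref{LemContract}.

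Next we show that
\begin{equation}\label{eqEight}
\Delta_1+\Delta_2\ge8\quad\text{if }L_{002}\ne0,
\end{equation}
and that this sum is at least $12$ under the hypothesis of (iii). Both claims follow from (b) and (c) if $\tau\ge0$. Let $\tau<0$. Then $z_1\ge4$, so $L_{004}\cap\Sigma\ne0$ by \eqref{eqSumZero}, and $\delta\ge12$ by (b). If $z_2\ge4$, then $m_1\ge8$ by \eqref{eqSumZero}, so $z_1=z_2=4$ and $\tau=-3$. Hence $\tau\ge-10$ in all cases. Under the hypothesis of (iii), none of the four spaces $L_{00x}$ is tight, so $\Delta_1\ge24$, which suffices.

In general it remains to treat $\tau<-4$. Then $z_1=6$ and $z_2\ge1$, so $m_1\le9$ and $\Sigma\subset L_{002}$. Either $L_{002}=\Sigma$, or $n_{001}=n_{002}=3$ and $n_{004}=1$. In both cases $0\ne L_{004}\subset\Sigma$, so $\Delta_1\ge18$. This proves \eqref{eqEight}.

\smallskip
\noindent\emph{Step 3: depth three.}
Put $d=n_{112}$ and $g=n_{222}$. Among the weights of depth three, let $p$ be the sum of the $n_w$ over those $w\ne111,112$ that contain the letter $1$. Let $f$ be the sum over those that do not contain $1$. Applying (W1) to $X_{01}$, $X_{01}^2$ and $X_{02}$ gives
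\[
n_{0xy}\ge n_{1xy},\qquad n_{00x}\ge n_{11x},\qquad n_{011}\ge d\qquad(x,y\ge1).
\]
Also $n_{001}\ge n_{002}\ge d$. Adding up, we obtain
\begin{equation}\label{eqCount}
17\ge m\ge1+5d+2p+f+n_{111}+n_{113}+n_{114}.
\end{equation}
For $c\in M_{11x}$ with $x\ge2$ we have $\varphi_k(X_{01}c)=u_k(c)$. So $X_{01}M_{11x}$ meets $H_{01x}$ trivially. In particular,
\begin{equation}\label{eqNoH}
h=0\quad\text{if }n_{012}=d.
\end{equation}

To bound $R_3$, we apply Lemma \ref{LemContract} with $U=V'$ and $\xi=e_1^*$, separately in each degree in $e_1$. The binomial coefficient is now $3$. The second term of the lemma is the least $\dim W'$ such that $Y'\subset W'\otimes\langle e_2,e_3,e_4\rangle$.

The weights $11x$ with $x\ge2$ contribute at least $3\sum_x\alpha(L_{11x})+\beta(L_{112})$, and the weight $222$ contributes $3g$. If $L_{111}\ne0$, it contributes $9$. If $L_{111}=0$, then $L_{112}\subset\Sigma$. In that case, wedging $s_kL_{112}$ with $e_1\wedge e_3$ and $e_1\wedge e_4$ gives $2\alpha(L_{112})$ further dimensions in total, all of degree three in $e_1$.

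The weights $1xy$ with $x,y\ge2$ contribute at least three times their total dimension. To see this, define $\varphi_k$ and $h_{1xy}$ as before, with $e_1$ in place of $e_0$. The first term of the lemma gives at least $3\sum(n_{1xy}-h_{1xy})$. By the analogue of \eqref{eqSumZero}, $h_{123}=2$ would give $d\ge2$ and $p\ge4$. Similarly $h_{134}\ge1$ would give $d,n_{113},n_{114}\ge1$ and $p\ge5$. Both contradict \eqref{eqCount}. So $\sum h_{1xy}\le2$, and the corresponding graph is empty, $\{23\}$ or $\{23,24\}$. For two values of $k$ the second term is then at least $0$, $2$ or $3$, respectively. This gives at least $3\sum h_{1xy}$ in total.

Altogether,
\begin{equation}\label{eqDepthThree}
\Delta_3\ge b-3p-6f+3g,
\end{equation}
where $b=3+3\alpha(L_{112})+\beta(L_{112})-6d$ if $L_{111}\ne0$, and $b=5\alpha(L_{112})-6d$ otherwise. By the description of tight spaces,
\[
b\ge0,\ 2,\ 0,\ -3\quad\text{for }d=0,\ 1,\ 2,\ 3,\text{ respectively.}
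\]
Under the hypothesis of (iii) we have $L_{111}=0$, and then $b\ge4$ for $d=1$.

\smallskip
\noindent\emph{Step 4: the case $p+f=0$.}
If $d=3$, then $L_{111}\ne0$ and \eqref{eqCount} is an equality. So $h=0$ by \eqref{eqNoH}, and $\Delta\ge12+0-3=9$.

Let $d\le2$, so that $\Delta_3\ge0$. If $L_{002}\ne0$, we are done by \eqref{eqEight} and its refinement. If $L_{002}=0$, then $h=0$ and $\Delta\ge6$ by (a). If in addition $m\ge4$, then either $n_{001}=3$, or $m_2>0$ and hence $L_{011}\ne0$ by raising. So $\Delta\ge9$ by (a) and \eqref{eqSix}.

\smallskip
\noindent\emph{Step 5: the case $p+f>0$.}
By (W3), $L_{113}$ or $L_{122}$ is nonzero. Then $d\in\{1,2\}$ by (W1) and \eqref{eqCount}. We first show that
\begin{equation}\label{eqFifteen}
\Delta_1+\Delta_2\ge15.
\end{equation}
We have $m_3\ge2$. The weights $011$, $012$, and one of $013$, $022$ give $m_2-h\ge3$. Thus $m_1+h\le11$, and so $z_2\le2$ by \eqref{eqSumZero}. There are three possibilities.
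\begin{itemize}
\item If $z_1\ge5$, then $m_1\le6$. So $L_{003}=L_{004}$ is a line in $\Sigma$ and $z_2\le1$. Hence $\Delta_1\ge24$ and $\tau\ge-5$.
\item If $1\le z_1\le4$, then $\delta\ge12$ and $\tau\ge3$.
\item If $h=0$, then $\Delta_2\ge6$ by \eqref{eqSix}, and $\delta\ge11$. Indeed, if $L_{002}$ is a tight line, then so is $L_{112}$. In that case $L_{111}\ne0$, so $(1,1,1)\in L_{001}$ and $n_{001}\ge2$.
\end{itemize}
This proves \eqref{eqFifteen}. We note also that $f>g$ implies $L_{223}\ne0$ by (W3), and then $L_{113},L_{122},L_{123}\ne0$ by (W1).

Suppose $d=2$. Since $n_{111}\ge g$, inequality \eqref{eqCount} gives $f=g$ and $p+g\le3$. If $p+g\le2$, then $\Delta\ge15-6=9$. If $p+g=3$, then \eqref{eqCount} is an equality, so $h=0$ by \eqref{eqNoH}. Then (b), \eqref{eqSix} and \eqref{eqDepthThree} give $\Delta\ge12+6-9=9$.

Suppose $d=1$, say $L_{112}=\langle c\rangle$. Then $L_{113}\subset\langle c\rangle$. Also $u(L_{122})\subset\langle c\rangle$, because $X_{12}:M_{122}\to M_{112}$ is the map $u$. If $f=g$ and $p+g\le3$, then $\Delta\ge15+b-9$. This is at least $8$, and at least $10$ under the hypothesis of (iii). In all other cases we claim:
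\begin{itemize}
\item[$(*)$] $c$ is an eigenvector of $u$, and $L_{113}\ne0$. Moreover, either $p\ge4$, or $p=3$ and $L_{122}\ne0$.
\end{itemize}
There are three cases to check.
\begin{itemize}
\item Let $f>g$, and take $0\ne c'\in L_{223}$. Applying $X_{12}^2$ and $X_{13}$ shows that $c'\in L_{113}$ and $c'\in L_{122}$. So $c'$ and $u(c')$ are both proportional to $c$. As $L_{123}\ne0$, we get $(*)$.
\item Let $f=g=1$ and $p\ge3$. Then $c$ is proportional to $(1,1,1)$, so $L^{(3)}$ consists of symmetric tensors by (W3). It is therefore spanned by a set of monomials closed under raising. This set contains $122$ because $g=1$, and it contains $113$ because $p\ge2$.
\item Let $f=0$ and $p\ge4$. If $L_{113}=0$, then (W1) and (W2) give $n_{114}=n_{133}=n_{144}=n_{134}=0$ and $n_{124}\le n_{123}\le n_{122}\le1$, contrary to $p\ge4$. So $L_{113}\ne0$. If $c$ were not an eigenvector, then $L_{111}\ne0$, and $L_{001}$ and $L_{011}$ would both contain $c$ and $(1,1,1)$. This adds $2$ to the right side of \eqref{eqCount} and gives $m\ge18$.
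\end{itemize}

Let $\Omega$ consist of the weights $003,011,012,013$, together with $022$ if $L_{122}\ne0$. By $(*)$, for each $w\in\Omega$ the space $L_w$ contains a vector on which $(\varphi_1,\varphi_2,\varphi_3)$ takes the value $c$. An eigenvector of $u$ has at least two nonzero coordinates. So $\varepsilon_w\ge1$ whenever $w\in\Omega$ and $n_w=1$. Let $\nu$ be the number of such $w$. Each weight of $\Omega$ was counted exactly once in \eqref{eqCount}, so
\[
17\ge7+2p+f+(|\Omega|-\nu).
\]
We now have $m_3\ge5$, so $m_1+h\le8$. Hence $z_1\le4$ and $\tau\ge0$. Also $\delta\ge12$, because $c\in L_{002}$. By \eqref{eqDepthTwo} and \eqref{eqDepthThree},
\[
\Delta\ge12+6\nu+2-3p-6f\ge9p+6|\Omega|-46\ge11,
\]
where the last inequality follows from $(*)$.
\end{proof}

\subsection{The $5\times5$ Determinant}

Suppose that $\brk(\dt_5)\le27$, and take $E,G_l,P_l$ from Proposition \ref{PropLimit} with $r=27$.

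Fix a position $l\in\{1,2,3,4\}$, and identify $\Lambda^4V$ with $V^*$, up to a character. By Lemma \ref{LemSkew}, $P_l$ contains $\Lambda^3V\otimes V^*$, and so $G_l\supset\Lambda^3V$. The quotient
\[
\overline P=P_l/(\Lambda^3V\otimes V^*)\subset(G_l/\Lambda^3V)\otimes V^*\subset M\otimes V^*
\]
has dimension $108-50=58$. Filter $V^*$ by the $\B$-fixed subspaces $F_z=\langle e_z^*,\dots,e_4^*\rangle$. For $0\le z\le4$, let $N_z\subset M$ be the space of coefficients of $e_z^*$ in the elements of $\overline P\cap(M\otimes F_z)$. Each $N_z$ is a $\B$-fixed subspace of $G_l/\Lambda^3V$. Thus
\begin{equation}\label{eqLayers}
\dim N_z\le17,\qquad\sum_{z=0}^4\dim N_z=58.
\end{equation}
In particular, at most one $N_z$ has dimension less than $4$.

For each of the three factors $V$, the space $\kappa_2(P_l)$ has dimension at most $24\cdot27=648$. By Lemma \ref{LemSkew} it contains $\Lambda^2V\otimes\Lambda^3V\otimes V^*$, which has dimension $500$. So its image in $S^2V\otimes\Lambda^3V\otimes V^*$ has dimension at most $148$. For the $k$-th factor, the $z$-th graded piece of this image contains $\kappa_2(s_kN_z)$. Summing over $k$, we get
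\begin{equation}\label{eqUpper}
\sum_{z=0}^4R(N_z)\le444.
\end{equation}
We will choose $l$ so that Proposition \ref{PropEstimate} contradicts this.

Write the image of $y\in E$ in $M\otimes V$ as $\sum_xy_x\otimes e_x$, where $V$ is the $l$-th factor. Wedging with the three basis vectors other than $e_x$ and $e_z$ shows that $y_x\otimes e_z^*-y_z\otimes e_x^*\in\overline P$. Hence
\begin{equation}\label{eqMember}
y_x\in N_z\quad\text{if }x>z\text{ or }y_z=0.
\end{equation}
Taking $y=e_0^{\otimes4}$ gives $e_{000}\in N_z$ for all $z\ge1$. Let $0\ne a\in E$ have weight $0001$, and let $a_l$ be the coefficient of the word with $1$ in position $l$. If $a_l\ne0$, then \eqref{eqMember} gives $e_{000}\in N_0$ as well.

Call the position $l$ \emph{bad} if $N_z\subset\langle e_{000}\rangle$ for some $z$, and \emph{good} otherwise.

\begin{lem}\label{LemGood}
Some position is good. If $l$ is bad, then $E$ contains $(e_0\wedge e_1\wedge e_2)\otimes e_0$, with the last factor placed in position $l$.
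\end{lem}

\begin{proof}
Put $D=\Lambda^4V+\langle e_0^{\otimes4}\rangle$ and $D_l=E\cap\big((\Lambda^3V+\langle e_0^{\otimes3}\rangle)\otimes V\big)$, with $V$ in position $l$. Then $\dim D=6$ and $\dim E/D=21$.

Suppose that $N_z\subset\langle e_{000}\rangle$ for the position $l$. Since $\dim\overline P=58$, Lemma \ref{LemContract} shows that the map $y\mapsto y_z$ has rank at most $\lfloor58/4\rfloor=14$ on $E$. Its kernel lies in $D_l$ by \eqref{eqMember}. So $\dim D_l/D\ge27-14-6=7$. The part of depth one in $D_l/D$ has dimension at most $4$. The rest is a $\B$-fixed subspace of $(\Lambda^3V\otimes V)/\Lambda^4V\cong S_{211}V$. Being nonzero, it contains the highest weight vector. This proves the second assertion.

By Schur--Weyl duality, these four copies of $S_{211}V$ correspond to four lines in a three-dimensional irreducible representation of $\mathfrak S_4$. The lines span it, and $\mathfrak S_4$ permutes the triples of lines transitively. So any three of the lines are independent. The parts of depth one are independent too, so any three of the spaces $D_l/D$ are independent. If all positions were bad, any three of these spaces would span $E/D$. Omitting position $l$, this forces $a_l=0$. As $l$ is arbitrary, we get $a=0$, a contradiction.
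\end{proof}

Choose a position $l'$ with $a_{l'}\ne0$. Let $l=l'$ if $l'$ is good, and let $l$ be any good position otherwise.

If $e_{000}\in N_0$, then Proposition \ref{PropEstimate} applies to all five spaces $N_z$. By \eqref{eqLayers},
\[
\sum_zR(N_z)\ge6\cdot58+18+4\cdot20=446,
\]
which contradicts \eqref{eqUpper}.

Suppose that $e_{000}\notin N_0$. Then $l\ne l'$, and $l'$ is bad. By Lemma \ref{LemGood} and \eqref{eqMember}, $N_0$ contains $e_0\otimes(e_0\wedge e_1)$ and $e_0\otimes(e_0\wedge e_2)$, with the first factor in position $l'$. The weight space $(N_0)_{001}$ lies in $\Sigma$, since otherwise $X_{01}$ would produce $e_{000}$. So Proposition \ref{PropEstimate}(iii) applies to $N^+=N_0+\langle e_{000}\rangle\subset G_l/\Lambda^3V$.

For two values of $k$, the space $s_kN_0$ contains $e_0^2\otimes e_x-e_0e_x\otimes e_0$ for $x=1,2$. Wedging these vectors with $e_0\wedge V'$ gives five of the six dimensions of $\kappa_2\langle e_0^2\otimes e_0\rangle$. Hence
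\[
R(N_0)\ge R(N^+)-(1+1+6)\ge6(\dim N_0+1)+21-8=6\dim N_0+19.
\]
It follows that
\[
\sum_zR(N_z)\ge6\cdot58+19+18+3\cdot20=445,
\]
which again contradicts \eqref{eqUpper}. Therefore $\brk(\dt_5)\ge28$, and Theorem \ref{ThmMain} is proved.

\subsection{Final remarks}

Theorem \ref{ThmMain} does not determine the border rank of $\dt_5$. Together with \cite{JCK}, it gives
\[
28\le\brk(\dt_5)\le\rk(\dt_5)\le42
\]
in characteristic zero. Our count alone cannot exclude $r=28$. In that case the dimensions of the $N_z$ add up to $62$, and $148$ is replaced by $172$. The $\B$-fixed spaces $M_{000}\oplus\cdots\oplus M_{004}$, taken four times, and $M_{000}\oplus\cdots\oplus M_{003}$ have total dimension $62$, but they contribute only $4\cdot34+28=164$ for each $k$. We also obtain no new bound for $n\ge6$.

\begin{question}
In characteristic zero, is $\brk(\dt_n)>\lceil n^{n-1}/(n-1)!\rceil$ for every $n\ge4$?
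\end{question}

\begin{rem}
Han--Ju--Kim \cite{HJK} ask whether $\rk(\dt_n)=\brk(\dt_n)$ for all $n$ over $\mathbb C$. We do not settle this. The analogous equality fails in characteristic two: \eqref{eqTwo} gives $\brk(\dt_3)\le4$, whereas $\rk(\dt_3)=5$ over every field by Krishna--Makam \cite{KM}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. 170 (2021).

\bibitem{CHL} A. Conner, A. Harper, and J. M. Landsberg, \emph{New lower bounds for matrix multiplication and $\dt_3$}, Forum Math. Pi 11 (2023).

\bibitem{DM} H. Derksen and V. Makam, \emph{Explicit tensors of border rank at least $2d-2$ in $K^d\otimes K^d\otimes K^d$ in arbitrary characteristic}, arXiv:1709.06131.

\bibitem{HJK} J. I. Han, J.-H. Ju, and Y. Kim, \emph{The border rank of the $4\times4$ determinant tensor is twelve}, arXiv:2510.11051.

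\bibitem{RKF} J. I. Han, J.-H. Ju, and Y. Kim, \emph{Recursive Koszul flattenings of determinant and permanent tensors}, arXiv:2503.12032.

\bibitem{HOOS} J. D. Hauenstein, L. Oeding, G. Ottaviani, and A. J. Sommese, \emph{Homotopy techniques for tensor decomposition and perfect identifiability}, J. Reine Angew. Math. 753 (2019).

\bibitem{JCK} J.-H. Ju, H. Choi, and T. Kim, \emph{Improved upper bounds for the rank of the determinant tensor via Glynn's formula}, arXiv:2610.18394.

\bibitem{JKK} J.-H. Ju, T. Kim, and Y. Kim, \emph{A new formula for the determinant of $4\times4$ matrices}, arXiv:2303.07842.

\bibitem{KM} S. Krishna and V. Makam, \emph{On the tensor rank of $3\times3$ permanent and determinant}, arXiv:1801.00496.

\bibitem{LM} J. M. Landsberg and M. Micha{\l}ek, \emph{On the geometry of border rank algorithms for matrix multiplication and other tensors with symmetry}, arXiv:1601.08229.

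\bibitem{LO} J. M. Landsberg and G. Ottaviani, \emph{New lower bounds for the border rank of matrix multiplication}, Theory Comput. 11 (2015).

\bibitem{LT} J. M. Landsberg and Z. Teitler, \emph{On the ranks and border ranks of symmetric tensors}, arXiv:0901.0487.

\end{thebibliography}

\end{document}
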